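\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{The root system of a symmetric quiver with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Wemyss expect finite dimensional Jacobian algebras of symmetric quivers to be contraction algebras of threefold flops, and hence to be governed by Dynkin diagrams. We attach a crystallographic arrangement to any such algebra and use the classification of finite Weyl groupoids to find the Dynkin diagram whenever the quiver has at least four vertices. For any number of vertices, we show that there are only finitely many bricks and determine the possible quivers up to loops.
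\end{abstract}

\maketitle

\section{Introduction}

A quiver is \emph{symmetric} if it has as many arrows from $i$ to $j$ as from $j$ to $i$, for all vertices $i,j$. A \emph{potential} is a formal linear combination of oriented cycles, and its cyclic derivatives are the relations of the \emph{Jacobian algebra} (see Definition \ref{def:jac}). Nothing in these definitions refers to a root system.

Finite dimensional Jacobian algebras of symmetric quivers occur in birational geometry as the \emph{contraction algebras} of flops of smooth threefolds \cite{DW16,VdB15,We18}. There a root system is present for a geometric reason. A general hyperplane section of the contracted threefold has a Du Val singularity, which gives a Dynkin diagram $\Delta$ of type $A$, $D$ or $E$ with a set $J$ of marked vertices. The flops and the tilting theory of the algebra are then controlled by a restriction of the Weyl arrangement of $\Delta$, see \cite{Pi83,We18,Au20,IW}.

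The realisation conjecture of Brown and Wemyss predicts that, conversely, finite dimensional Jacobian algebras of symmetric quivers are contraction algebras; see \cite{BW25} for one vertex and \cite{Da19,Zh} for several vertices. Brown and Wemyss obtain normal forms of types $A$ and $D$ on one vertex, and Zhang proves the conjecture for potentials of type $A$ on doubled linear quivers. Davison shows that the BPS invariants of such algebras share the positivity of Gopakumar--Vafa invariants \cite{Da19}. The conjecture raises a basic problem which, to our knowledge, has remained open: to find the Dynkin diagram from an arbitrary potential, with no threefold at hand. We solve this problem for quivers with at least four vertices.

A \emph{brick} is a finite dimensional module whose only endomorphisms are the scalars. We write $R(\Delta,J)$ for the set of primitive vectors obtained from the roots of $\Delta$ by deleting the coordinates in $J$. The following theorem is proved in Subsection \ref{proof:main}.

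\begin{Theorem}\label{main}
Let $Q$ be a connected symmetric quiver with $n$ vertices, and let $W$ be a potential whose Jacobian algebra $A$ is finite dimensional. Let $R_+\subseteq\ZZ^n$ be the set of dimension vectors of the bricks of $A$, and put $R:=R_+\cup-R_+$.
\begin{enumerate}
\item $A$ has only finitely many bricks, and $R$ is the root set of an irreducible crystallographic arrangement. The chambers of this arrangement are the maximal cones of the $g$-vector fan of $A$.
\item If $n\ge4$, then $R=R(\Delta,J)$ for a Dynkin diagram $\Delta$ of type $A$, $D$ or $E$, a set $J$ of its vertices, and a bijection between $\Delta\setminus J$ and the vertices of $Q$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $Q$ and $W$ be as in Theorem \ref{main}.
\begin{enumerate}
\item After deleting its loops, $Q$ is the double of a Dynkin diagram of type $A$, $D$ or $E$, or of a graph obtained from a diagram of type $D$ or $E$ by removing the branch vertex and joining its three neighbours pairwise.
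\item If $n\ge4$, then no simple module occurs more than six times in a brick. If $n\ge9$, then none occurs more than twice, and at most one vertex of $Q$ carries more than one loop.
\end{enumerate}
\end{Corollary}

All root sets and graphs in these statements arise from flops (Remark \ref{converse}), so the lists cannot be shortened. For all $n$ we also express the Cartan matrix of $A$ as a sum over the positive roots (Proposition \ref{mult}). This is an analogue of the dimension formula for contraction algebras in \cite{To15,HT18}.

The strategy is taken from the proof by Cuntz and M\"uhlherr \cite{CM24} of the conjecture of Dimitrov and Fioresi \cite{DF23} on generalized root systems. They pass from an object without symmetries to a crystallographic arrangement and then apply the classification in \cite{Cu11,CH15}. In their setting the arrangement comes from a scalar product. In ours it comes from the cluster category: the symmetry of $Q$ makes the index additive on all triangles. We deduce from this that the $g$-vector fan is finite and centrally symmetric around each of its cones.

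We do not prove the realisation conjecture itself, since we do not construct a threefold. We also leave part (2) of Theorem \ref{main} open for $n=2$ and $n=3$; see Remark \ref{small}.

\section{Properties of symmetric quivers with potential}

\begin{Definition}\label{def:jac}
Let $Q$ be a finite quiver with vertices $1,\ldots,n$; loops are allowed. A \emph{potential} $W$ is a possibly infinite complex linear combination of oriented cycles of length at least three. Its \emph{Jacobian algebra} $A$ is the quotient of the completed path algebra by the closed ideal generated by the cyclic derivatives $\partial_aW$, where $a$ runs through the arrows.
\end{Definition}

Throughout, $Q$ is connected and symmetric, and $A$ is finite dimensional. We denote the simple modules by $S_1,\ldots,S_n$ and their dimension vectors by $\alpha_1,\ldots,\alpha_n$.

\begin{Definition}
Let $\CC$ be a $\mathbb{C}$-linear Hom-finite Krull--Schmidt triangulated category with shift $\Sigma$. It is \emph{$2$-Calabi--Yau} if there are linear forms $\CC(X,\Sigma^2X)\to\mathbb{C}$ for which the composition pairings
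\[ \CC(X,Y)\times\CC(Y,\Sigma^2X)\longrightarrow\mathbb{C} \]
are nondegenerate. An object $M$ is \emph{rigid} if $\CC(M,\Sigma M)=0$. It is \emph{cluster tilting} if the objects $Y$ with $\CC(M,\Sigma Y)=0$ are exactly those in $\add M$. Cluster tilting objects are assumed to be basic.
\end{Definition}

By \cite{Am09} and \cite[Appendix]{KY11}, there is such a category $\CC$ with a cluster tilting object $T=T_1\oplus\cdots\oplus T_n$ satisfying $\End(T)\cong A$. Put $F:=\CC(T,-)$. We use the following published results.

\begin{enumerate}
\item[(C1)] \cite{KR07} For each cluster tilting object $M$ and each object $Y$ there is a triangle
\begin{equation}\label{pres}
M^1\longrightarrow M^0\stackrel{p}{\longrightarrow}Y\stackrel{\varepsilon}{\longrightarrow}\Sigma M^1,\qquad M^0,M^1\in\add M.
\end{equation}
For $M=T$, the \emph{index} $g(Y):=[T^0]-[T^1]\in\ZZ^n$ depends only on $Y$. Here $[T_1],\ldots,[T_n]$ is the standard basis. A morphism $u$ satisfies $Fu=0$ if and only if it factors through $\add\Sigma T$.

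\item[(C2)] \cite[\S2]{DK08} Rigid objects with the same index are isomorphic. If $Y$ is rigid, then $M^0$ and $M^1$ in \eqref{pres} can be chosen without a common summand. The indices of the indecomposable summands of a cluster tilting object form a basis of $\ZZ^n$.

\item[(C3)] \cite[\S5]{IY08} Let $U\oplus X_1\oplus\cdots\oplus X_r$ be cluster tilting with all $X_s$ indecomposable. Complete minimal left $\add U$-approximations to triangles $X_s\to E_s\to X_s^*\to\Sigma X_s$. Then the $X_s^*$ are indecomposable, $U\oplus X_1^*\oplus\cdots\oplus X_r^*$ is cluster tilting, and $E_s\to X_s^*$ is a right $\add U$-approximation.

\item[(C4)] \cite[\S\S2,3]{Pa08} For $A$-modules $N,N'$, the number
\[ \langle N,N'\rangle:=\dim\Hom(N,N')-\dim\Ext^1(N,N')-\dim\Hom(N',N)+\dim\Ext^1(N',N) \]
depends only on the dimension vectors, and is bilinear in them. If $X\to Y\to Z\to\Sigma X$ is a triangle and $N$ is the cokernel of $FY\to FZ$, then
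\[ g(X)+g(Z)-g(Y)=\big(\langle N,S_1\rangle,\ldots,\langle N,S_n\rangle\big). \]

\item[(C5)] \cite{AIR14,DIJ19,As20,Tr19} The cones spanned by the bases in (C2) are the maximal cones of the $g$-vector fan of $A$. Suppose that there are only finitely many of them. Then $A$ has only finitely many bricks, and their dimension vectors are exactly the nonnegative vectors occurring in the dual bases.
\end{enumerate}

\begin{Lemma}\label{additive}
For each triangle $X\to Y\to Z\to\Sigma X$ we have $g(Y)=g(X)+g(Z)$. In particular $g(\Sigma X)=-g(X)$, and $\Sigma^2X\cong X$ if $X$ is rigid.
\end{Lemma}

\begin{proof}
The relations of $A$ involve only paths of length at least two, so the extension groups between simple modules count the arrows of $Q$. As $Q$ is symmetric, $\langle S_i,S_j\rangle=0$ for all $i,j$. Hence the form in (C4) vanishes and $g$ is additive. The triangle $X\to0\to\Sigma X\to\Sigma X$ gives $g(\Sigma X)=-g(X)$. Thus $g(\Sigma^2X)=g(X)$, and (C2) gives the last claim.
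\end{proof}

The linear forms in the next proof are the linear pieces of a tropical $F$-polynomial in the sense of \cite{Fe23}. The use of the pairing at the end follows an argument in \cite[\S3]{Pa08}.

\begin{Lemma}\label{finite}
Up to isomorphism, $\CC$ has only finitely many cluster tilting objects.
\end{Lemma}

\begin{proof}
Let $M$ be cluster tilting. By (C2) there is a unique linear form $\ell_M:\ZZ^n\to\ZZ$ with $\ell_M(g(Y))=\dim FY$ for all $Y\in\add M$. For an arbitrary object $Y$, choose a triangle \eqref{pres}. Lemma \ref{additive} gives $g(Y)=g(M^0)-g(M^1)$. The exact sequence
\[ F\Sigma^{-1}Y\longrightarrow FM^1\longrightarrow FM^0\longrightarrow FY\longrightarrow F\Sigma M^1 \]
therefore yields
\begin{equation}\label{ell}
\ell_M(g(Y))=\dim FY-\rk F\varepsilon-\rk F(\Sigma^{-1}\varepsilon).
\end{equation}

Take $Y=T_i$. By Lemma \ref{additive} we have $F\Sigma^{-1}T_i\cong F\Sigma T_i=0$. So the last term of \eqref{ell} vanishes, and
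\[ 0\le\ell_M(g(T_i))\le\dim FT_i. \]
Hence only finitely many forms $\ell_M$ occur. It remains to show that $\ell_M$ determines $M$.

Suppose that $\ell_M=\ell_{M'}$ and take $Y=M'$. The left hand side of \eqref{ell} is then $\dim FM'$, so $F\varepsilon=0$. Let $u:M'\to\Sigma M$ be any morphism. Since $M$ is rigid, $up=0$, so $u$ factors through $\varepsilon$. Thus $Fu=0$, and $u$ factors through $\add\Sigma T$. By symmetry, so does every morphism $v:M\to\Sigma M'$.

It follows that $(\Sigma v)\circ u$ factors through a morphism from an object of $\add\Sigma T$ to an object of $\add\Sigma^2T$. Such a morphism is zero because $T$ is rigid. So the nondegenerate pairing between $\CC(M',\Sigma M)$ and $\CC(\Sigma M,\Sigma^2M')$ vanishes identically, and $\CC(M',\Sigma M)=0$. Hence $M\in\add M'$. Both objects are basic with $n$ summands, so $M\cong M'$.
\end{proof}

\begin{Lemma}\label{arrows}
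Let $i\ne j$ be vertices of $Q$, and let $R_+$ be the set of dimension vectors of bricks.
\begin{enumerate}
\item There is at most one arrow from $j$ to $i$.
\item There is such an arrow if and only if $\alpha_i+\alpha_j\in R_+$.
\item If there is such an arrow and $i$ carries at least two loops, then $2\alpha_i+\alpha_j\in R_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Two parallel arrows would make the path algebra of the Kronecker quiver a quotient of $A$. That algebra has infinitely many bricks, contrary to Lemma \ref{finite} and (C5). This proves (1).

An arrow from $j$ to $i$ defines a nonsplit extension of the two simple modules, which is a brick. If there is no such arrow, then there is none from $i$ to $j$ either, and every module of dimension vector $\alpha_i+\alpha_j$ decomposes. This proves (2).

For (3), let $a:j\to i$ be the arrow and let $x_1,\ldots,x_l$ be the loops at $i$. Take a vector $v_0$ at $j$ and independent vectors $v_1,v_2$ at $i$. Put $av_0=v_1$ and $x_sv_1=\lambda_sv_2$, and let all other actions on these vectors be zero. The only paths of length at least two which can act nontrivially consist of $a$ followed by one loop. They occur only in the derivative of $W$ with respect to the unique arrow $i\to j$. So the relations of $A$ impose a single homogeneous linear equation on $\lambda_1,\ldots,\lambda_l$, and there is a nonzero solution as $l\ge2$. The resulting module is generated by its one-dimensional component at $j$, so it is a brick.
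\end{proof}

\section{Crystallographic arrangements}

We use the terminology of \cite{Cu11,CM24}.

\begin{Definition}
Let $R$ be a finite spanning set of nonzero linear forms on $\RR^n$ with $\RR\beta\cap R=\{\pm\beta\}$ for all $\beta\in R$. Suppose that all chambers of the arrangement $\{\ker\beta\mid\beta\in R\}$ are open simplicial cones. The \emph{base} of a chamber consists of the $n$ elements of $R$ which define its walls and are positive on it. If every base generates a lattice containing $R$, then the arrangement is \emph{crystallographic} and $R$ is its \emph{root set}. Root sets are \emph{equivalent} if a linear isomorphism maps one onto the other. A root set is \emph{irreducible} if it is not the union of two nonempty subsets with complementary spans.
\end{Definition}

The following proposition replaces \cite[Section 3]{CM24} in our setting. The passage from local central symmetry to hyperplanes is classical in the theory of zonotopes \cite{Bo69}.

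\begin{Proposition}\label{cryst}
The $g$-vector fan of $A$ is the fan of an irreducible crystallographic arrangement. Its root set is $R=R_+\cup-R_+$, where $R_+$ is the set of dimension vectors of bricks, and $\alpha_1,\ldots,\alpha_n$ is a base.
\end{Proposition}

\begin{proof}
For a direct summand $U$ of a cluster tilting object, let $C(U)$ be the closed cone spanned by the indices of the indecomposable summands of $U$. By (C2), its lattice points are the indices of the objects in $\add U$. Since rigid objects are determined by their indices, $C(U)\cap C(U')$ is spanned by the indices of the common summands of $U$ and $U'$. So these cones form a simplicial fan, which is finite by Lemma \ref{finite}. We call its cones of dimension $n-1$ \emph{walls}.

In the situation of (C3), Lemma \ref{additive} gives
\begin{equation}\label{opposite}
g(X_s^*)=-g(X_s)+g(E_s)\equiv-g(X_s)\quad\text{modulo the span of }C(U).
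\end{equation}
For $r=1$ this shows that every wall has a maximal cone on each side. The boundary of the union of the maximal cones is therefore contained in cones of codimension at least two. These do not disconnect $\RR^n$, so the fan is complete.

Let $H$ be the hyperplane spanned by a wall, and let $N$ be the union of all walls contained in $H$. Let $C(U)$ be a facet of such a wall $C(U\oplus X_1)$, and complete $U\oplus X_1$ to a cluster tilting object. By \eqref{opposite} with $r=2$, the cone $C(U\oplus X_1^*)$ is another wall in $H$, and it lies on the opposite side of $C(U)$. So the boundary of $N$ in $H$ is contained in cones of dimension at most $n-3$, and $N=H$. Thus the union of the walls is a union of hyperplanes. The chambers of this arrangement are the interiors of the maximal cones.

Let $R$ be the set of primitive integral linear forms defining these hyperplanes. The base of the chamber of $M$ is dual to the indices of the summands of $M$. By (C2) it is a basis of the dual lattice, so the arrangement is crystallographic. The chamber of $T$ is the positive orthant, with base $\alpha_1,\ldots,\alpha_n$. By (C5), the nonnegative elements of $R$ are the dimension vectors of the bricks. Finally, $R$ is irreducible by Lemma \ref{arrows}(2), because $Q$ is connected.
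\end{proof}

Each root carries a multiplicity, which records the size of $A$. Put $x_+:=\max(x,0)$.

\begin{Proposition}\label{mult}
There are positive integers $m_\beta=m_{-\beta}$, $\beta\in R$, such that
\[ \dim\CC(Y,Z)=\sum_{\beta\in R}m_\beta\,\beta(g(Y))_+\,\beta(g(Z))_+ \]
for all rigid objects $Y,Z$. In particular, if $e_1,\ldots,e_n$ are the vertex idempotents of $A$, then
\[ \dim e_iAe_j=\sum_{\beta\in R_+}m_\beta\,\beta_i\beta_j, \]
and the Cartan matrix of $A$ is symmetric and positive definite.
\end{Proposition}

\begin{proof}
Since the fan is complete, every lattice point is the index of a unique rigid object. Fix a rigid object $Y$. Let $f$ be the continuous function on $\RR^n$ which is linear on each cone and satisfies $f(g(Z))=\dim\CC(Y,Z)$ for rigid $Z$.

Consider a wall $C(U)$ and a triangle $X\to E\to X^*\stackrel{\delta}{\to}\Sigma X$ as in (C3) with $r=1$. Let $\beta$ be the root vanishing on $C(U)$ with $\beta(g(X^*))=1$. Write $[U]$ for the ideal of morphisms factoring through $\add U$, and put $m:=\dim\CC(X^*,X^*)/[U]>0$. As $E\to X^*$ is a right approximation, the kernel of $\CC(Y,\delta)$ consists of the morphisms in $[U]$.

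Apply (C1) and (C2) to $\Sigma Y$ and $M=U\oplus X^*$. We get a triangle $Y\to M^1\to M^0\to\Sigma Y$ in which $M^0$ and $M^1$ have no common summand. Since $M$ is rigid, this induces a right exact sequence on morphisms to $X^*$, and likewise on morphisms to $E$. Taking cokernels, we obtain an exact sequence
\[ \CC(M^0,X^*)/[U]\longrightarrow\CC(M^1,X^*)/[U]\longrightarrow\CC(Y,X^*)/[U]\longrightarrow0. \]
The object $X^*$ occurs in at most one of $M^1$ and $M^0$, and the difference of its multiplicities is $\beta(g(Y))$. Hence $\rk\CC(Y,\delta)=m\,\beta(g(Y))_+$. The same holds for $\Sigma Y$, and so
\[ \dim\CC(Y,X)+\dim\CC(Y,X^*)-\dim\CC(Y,E)=\rk\CC(Y,\delta)+\rk\CC(\Sigma Y,\delta)=m\,|\beta(g(Y))|. \]
Thus the linear piece of $f$ changes by $m\,|\beta(g(Y))|\,\beta$ when we cross the wall towards $X^*$. In particular, $m$ does not depend on the direction of crossing.

Now walk once around a cone of codimension two. Each hyperplane $\ker\beta$ containing it is crossed twice, in opposite directions, through walls with numbers $m'_\beta$ and $m''_\beta$. Therefore
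\[ \sum_\beta(m'_\beta-m''_\beta)\,|\beta(u)|\,\beta=0\qquad\text{for all }u\in\ZZ^n. \]
The functions $|\beta|$ for distinct hyperplanes are linearly independent, so $m'_\beta=m''_\beta$. Hence all walls in $\ker\beta$ have the same number $m_\beta$.

The function $v\mapsto\sum_{\beta\in R}m_\beta\,\beta(g(Y))_+\,\beta(v)_+$ has the same jumps as $f$, so the two differ by a linear form. If $Y\in\add M$ with $M$ cluster tilting, then both vanish on $C(\Sigma M)=-C(M)$. They are therefore equal. For the last assertion take $Y=T_i$ and $Z=T_j$.
\end{proof}

\begin{Definition}
Let $\Phi$ be an irreducible root system of type $A$, $D$ or $E$, and let $L$ be a subspace spanned by roots. The \emph{quotient root set} of $\Phi$ by $L$ consists of those nonzero images of roots modulo $L$ which are not a proper positive integral multiple of another image. It is the root set of a restriction of the Weyl arrangement, see \cite{DF23,CM24}. If $L$ is spanned by the simple roots in a subset $J$ of the Dynkin diagram $\Delta$, then we obtain $R(\Delta,J)\subseteq\ZZ^{\Delta\setminus J}$.
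\end{Definition}

\begin{Lemma}\label{standard}
Suppose that a root set is equivalent to a quotient root set of $\Phi$. Then its coordinate vectors with respect to any base form a set $R(\Delta,J)$, where $\Delta$ is the Dynkin diagram of $\Phi$.
\end{Lemma}

\begin{proof}
A chamber of the restricted arrangement is a face of a Weyl chamber. After applying an element of the Weyl group, it is a face of the fundamental chamber. Then $L$ is spanned by a set $J$ of simple roots, and the images of the other simple roots are the base of the given chamber.
\end{proof}

\begin{Theorem}[\cite{Cu11,CH15}]\label{class}
Every irreducible root set of rank $n\ge4$ is equivalent to one of the sets $A_n$, $B_n$, $D_n^I$ of Section \ref{series}, or to one of $24$ sporadic root sets of rank at most $8$.
\end{Theorem}

It was observed in \cite{CL17} that the corresponding arrangements are all restrictions of Weyl arrangements. We need this for the root sets and with simply laced Weyl groups, which is checked in the next two sections.

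\subsection{Proof of Theorem \ref{main}}\label{proof:main}
Part (1) follows from Lemma \ref{finite}, (C5) and Proposition \ref{cryst}. Let $n\ge4$. Then Theorem \ref{class} applies to $R$. By Lemma \ref{lemseries} for the series and by Proposition \ref{sporadic} for the sporadic cases, $R$ is equivalent to a quotient root set of type $A$, $D$ or $E$. Lemma \ref{standard}, applied to the base $\alpha_1,\ldots,\alpha_n$, gives part (2). \qed

\section{Infinite series}\label{series}

Let $n\ge4$, let $b_1,\ldots,b_{n+1}$ be linearly independent vectors, and let $I\subseteq\{1,\ldots,n\}$. Put
\begin{align*}
A_n&:=\{b_s-b_t\mid 1\le s\ne t\le n+1\},\\
D_n^I&:=\{\pm b_s\pm b_t\mid 1\le s<t\le n\}\cup\{\pm2b_s\mid s\in I\},\\
B_n&:=D_n^\emptyset\cup\{\pm b_s\mid 1\le s\le n\}.
\end{align*}
The root system of type $C_n$ is $D_n^I$ with $I=\{1,\ldots,n\}$.

\begin{Lemma}\label{lemseries}
Each of these sets is a quotient root set of a root system of type $A$ or $D$.
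\end{Lemma}

\begin{proof}
For $A_n$ there is nothing to prove. For $D_n^I$, take the root system of type $D$ on the vectors $b_1,\ldots,b_n$ and further vectors $b_s'$, $s\in I$, and divide by the span of the roots $b_s-b_s'$. The nonzero images of the roots are exactly the elements of $D_n^I$. For $B_n$, take the root system of type $D$ on $b_1,\ldots,b_n$ and two further vectors $b',b''$, and divide by the span of $b'+b''$ and $b'-b''$.
\end{proof}

\begin{Proposition}\label{loops}
Suppose that the root set $R$ of $A$ belongs to one of the series, and that the vertex $i$ carries at least two loops. Then $R$ is equivalent to $B_n$, and $\alpha_i$ is its short simple root.
\end{Proposition}

\begin{proof}
Permute the $b_s$, change their signs if $R$ is not of type $A$, and adjust $I$ accordingly. Then the base consists of $b_1-b_2,\ldots,b_{n-1}-b_n$ and one of
\[ b_n-b_{n+1},\qquad b_{n-1}+b_n,\qquad 2b_n,\qquad b_n. \]
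If $\alpha_i=\pm b_s\pm b_t$, then there is a simple root $\alpha_j$ which spans with $\alpha_i$ a subsystem of type $A_2$. If $\alpha_i=2b_n$, take $\alpha_j=b_{n-1}-b_n$. In both cases $\alpha_i+\alpha_j\in R$ and $2\alpha_i+\alpha_j\notin R$, contrary to Lemma \ref{arrows}. Hence $\alpha_i=b_n$.
\end{proof}

\section{Sporadic finite Weyl groupoids}

\subsection{Overview}
The sporadic root sets are listed in \cite{CH15} and are identified with quotient root sets in \cite[Table 1]{CM24}. Table \ref{tab} summarizes this for $n\ge4$. Each entry is the number of positive roots of one sporadic root set, and its column gives a root system of which it is a quotient. The entry $24$ is the root system of type $F_4$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l}
$n$ & $E_6$ & $E_7$ & $E_8$\\
\hline
4 & 15, 17 & 18, 21, 22, 24 & 25, 28, 30, 32, 32\\
5 & 25 & 30, 33 & 41, 46, 49\\
6 & 36 & 46 & 63, 68\\
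7 & & 63 & 91\\
8 & & & 120
\end{tabular}
\medskip
\caption{The sporadic root sets of rank at least four.}\label{tab}
\end{table}

\begin{Proposition}[{\cite[Section 5]{CM24}}]\label{sporadic}
Each of the $24$ sporadic root sets of rank at least four is equivalent to a quotient root set of $E_6$, $E_7$ or $E_8$.
\end{Proposition}

\subsection{Proof of Corollary \ref{cor}}
By Lemma \ref{arrows}(1), deleting the loops of $Q$ leaves the double of a connected simple graph $G$. If $n\le3$, then $G$ is a path or a triangle, and the triangle arises from $D_4$.

Let $n\ge4$, so that $R=R(\Delta,J)$. By Lemma \ref{arrows}(2), two vertices $i,j$ are adjacent in $G$ if and only if $\alpha_i+\alpha_j\in R$. Roots have connected support, and the simple roots along a path in $\Delta$ add up to a root. So $i$ and $j$ are adjacent in $G$ if and only if all inner vertices of the path between them in $\Delta$ lie in $J$.

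If $\Delta$ has no branch vertex, or if its branch vertex is not in $J$, then $G$ arises from $\Delta$ by shortening arms and is again a Dynkin diagram. Suppose that the branch vertex lies in $J$. If some arm is contained in $J$, then $G$ is a path. Otherwise the innermost vertices outside $J$ on the three arms form a triangle, and $G$ is a graph of the second kind. This proves (1).

The coefficients of a root of $\Delta$ are at most $6$, and at most $2$ in types $A$ and $D$. For $n\ge9$ the root set belongs to a series, so $\Delta$ is of type $A$ or $D$ and Proposition \ref{loops} applies. This proves (2). \qed

\subsection{Conclusion}

\begin{Remark}\label{converse}
The converse of Theorem \ref{main}(2) is known from geometry. A pair $(\Delta,J)$ with $J\ne\Delta$ determines a partial resolution of a Du Val singularity. A general one-parameter deformation of it is a smooth threefold with a flopping contraction \cite{Pi83}. The contraction algebra is a finite dimensional Jacobian algebra of a symmetric quiver, and its root set is $R(\Delta,J)$, see \cite{VdB15,We18,Au20,IW}. So for $n\ge4$, the root sets of all finite dimensional Jacobian algebras of connected symmetric quivers are exactly those of contraction algebras. Taking $J$ empty, or equal to the branch vertex, gives all graphs in Corollary \ref{cor}(1).
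\end{Remark}

\begin{Remark}
The potential was used only to construct $\CC$ and in Lemma \ref{arrows}(3). Hence Theorem \ref{main}, Corollary \ref{cor}(1) and Proposition \ref{mult} hold for the endomorphism algebra of any cluster tilting object in a Hom-finite Krull--Schmidt $2$-Calabi--Yau category over an algebraically closed field, provided that its quiver is connected and symmetric.
\end{Remark}

\begin{Remark}\label{small}
For $n=3$, Theorem \ref{main}(1) shows that $R$ is one of the $55$ irreducible root sets of rank three in \cite{CH15}. Of these, $38$ are not quotient root sets. In \cite{CM24} they are excluded because they would force a nonzero vector to be isotropic. That argument needs a scalar product for which two roots are orthogonal whenever their plane contains no other roots up to sign. We have not found such a scalar product for an arbitrary potential. A potential realizing one of these $38$ root sets would be a counterexample to the realisation conjecture.
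\end{Remark}

\end{document}
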